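\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Groups with an abelian subgroup of index $p$]{The modular isomorphism problem for groups with an abelian subgroup of index $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular isomorphism problem asks whether a finite $p$-group is determined by its group algebra over a field of characteristic $p$. The counterexamples found for $p=2$ have an abelian subgroup of index $2$. We prove that for odd $p$, every $p$-group with an abelian subgroup of index $p$ is determined by its group algebra, over any field of characteristic $p$. The same holds for $p=2$ when the commutator subgroup is not cyclic, and this condition cannot be dropped.
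\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. We say that $G$ is \emph{determined by} $kG$ if every group $H$ with $kH\simeq kG$ is isomorphic to $G$. The modular isomorphism problem, which goes back to the 1950s, asks whether this is always so; see the survey \cite{M}. Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} answered it in the negative for $p=2$. For odd $p$ it is open.

The groups of \cite{GMR} have an abelian subgroup of index $2$. The $p$-groups with an abelian subgroup of index $p$ are therefore the first place to look for a counterexample in odd characteristic. Positive answers are known for several families which meet this class:
\begin{itemize}
\item abelian groups \cite{De} and groups whose center has index $p^2$ \cite{Dr}, or index $p^3$ when $p$ is odd \cite{BrG};
\item groups of class two with elementary abelian commutator subgroup \cite{S89};
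\item metacyclic groups \cite{B88,S96}, elementary abelian-by-cyclic groups \cite{B99}, and groups with a cyclic subgroup of index $p^2$ \cite{BK}.
\end{itemize}
The closest predecessor of the present note is the theorem of Bagi\'nski and Caranti \cite{BC}. It treats the groups of maximal class with an abelian subgroup of index $p$, provided that their order is at most $p^{p+1}$. Many of these results were proved only for $k=\F_p$; see \cite{MS} for the situation over other fields. The recent restrictions on odd counterexamples in \cite{T} bound the class and the exponent, and both are unbounded in the class considered here.

The purpose of this note is to settle the problem for the whole class when $p$ is odd, and to locate its failure when $p=2$.

\begin{TheoremA}
Let $k$ be any field of characteristic $p>0$, and let $G$ be a finite $p$-group with an abelian subgroup of index $p$. If $G'$ is not cyclic, then $G$ is determined by $kG$.
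\end{TheoremA}

\begin{TheoremB}
Let $k$ be any field of odd characteristic $p$. Every finite $p$-group $G$ with an abelian subgroup of index $p$ is determined by $kG$.
\end{TheoremB}

\begin{CorollaryC}
Let $p$ be odd. A finite $p$-group $G$ whose irreducible complex characters have degree at most $p$ is determined by $\F_pG$.
\end{CorollaryC}

The commutator subgroups in \cite{GMR} are cyclic of order $4$, so the hypothesis of Theorem A is needed for $p=2$.

Our starting point is the method by which Barnea and Ginosar \cite{BG} deform the quaternion group algebra. They write it as a skew polynomial ring over a commutative subgroup algebra, modulo a central polynomial. They then vary three things: the coefficient ring, the automorphism and the polynomial. We use the same presentation in the opposite direction. We show that a second group basis can vary these three things only slightly, and that what is left of them still determines the group.

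\section{Preliminaries}\label{prel}

For a group $U$, write $I(U)$ for the augmentation ideal of $kU$ and $\widehat U$ for the sum of the elements of $U$. Put $R=kG$ and $J=I(G)$. The ideal of $R$ generated by the commutators $[r,s]=rs-sr$ is $\fc=I(G')R$, and $\fc\subset J^2$. A bar denotes reduction modulo $\fc$.

An isomorphism $kH\simeq kG$ is a solution of a system of polynomial equations over $\F_p$. By the Nullstellensatz there is then a solution over a finite field. \emph{We may therefore assume that $k$ is finite, and enlarge it when necessary.} We identify $kH$ with $R$, so that $H\subset 1+J$ is a second group basis.

\subsection{}\label{pres}
Let $G$ be non-abelian, let $A$ be an abelian subgroup of index $p$, and let $x\in G\setminus A$. Put
$$S=kA,\qquad \fm=I(A),\qquad \fa=I(G')S,\qquad \eta(s)=xsx^{-1}\quad(s\in S).$$
Then
\begin{equation}\label{skew}
R\simeq S[T;\eta]/\la q(T)\ra,\qquad q(T)=T^p-x^p,
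\end{equation}
where $T$ is identified with $x$. In particular $R=\bigoplus_jSx^j$ is graded by $\Z/p$, and $\fc=\fa R$. The grading is recorded by the derivation
$$D_G(sx^j)=j\,sx^j,\qquad D_G^p=D_G.$$
For $j\not\equiv0\pmod p$, the homomorphism $a\mapsto\eta^j(a)a^{-1}$ maps $A$ onto $G'$ with kernel $Z(G)$. Hence $|G:G'|=p|Z(G)|$. We write $\Nm(s)=s\,\eta(s)\cdots\eta^{p-1}(s)$, so that $(sx)^p=\Nm(s)x^p$.

\subsection{}\label{HB}
The following numbers are well known to be the same for $G$ and $H$:
\begin{itemize}
\item the index $|G:G'|=\dim R/\fc$;
\item the class number $\dim Z(R)$;
\item the order $|Z(G)|=\dim Z(R)/(Z(R)\cap[R,R])$;
\item the minimal number $d$ of generators of $G'$, because $\dim\fc/\fc^2=d\,|G:G'|$.
\end{itemize}

We claim that $H$ also has an abelian subgroup of index $p$. Put $n=|G|$ and $z=|Z(G)|$. The non-linear irreducible characters of $G$ have degree $p$, so the class number is $pz+(n-pz)/p^2$. The group $H$ has the same number of linear and of non-linear characters as $G$, so its non-linear characters have degree $p$ as well. By \cite[Theorem 12.11]{I}, a non-abelian group with character degrees $1$ and $p$ has an abelian subgroup of index $p$ or a center of index $p^3$. Suppose that only the latter holds for $H$. A centralizer of index $p$ would be abelian, so every non-central class has size $p^2$. The class number is then $z+(n-z)/p^2$, which is too small.

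Thus $H$ has an abelian subgroup $B$ of index $p$. A choice of $y\in H\setminus B$ gives a second presentation of the form (\ref{skew}). We denote its automorphism by $\eta_H$ and its derivation by $D_H$. Replacing $y$ by a power prime to $p$ multiplies $D_H$ by an element of $\F_p^*$, and every element of $\F_p^*$ arises in this way.

\subsection{}\label{small}
Call a group \emph{small} if it has order $p$ and $p$ is odd, or if it is a Klein four-group and $p=2$. For a finite abelian $p$-group $C$, let $\fn(C)$ be the ideal of $kC$ generated by the sums $\widehat U$ of the small subgroups $U\le C$. Then $\fn(C)\subset I(C)^2$. A homomorphism $C\to C_1$ maps each such $\widehat U$ to the sum of a small subgroup or to zero, so it maps $\fn(C)$ into $\fn(C_1)$.

\section{Sketch of the proof}

From here until \S\ref{BC} we assume that $G'$ is not cyclic. By \S\ref{HB}, neither is $H'$.

In \S\ref{der} we compute the derivations of the algebra (\ref{skew}). Each is the sum of a derivation of degree zero, an inner derivation, and a derivation with values in $NR$. Here $N$ is an ideal of $S$ with $N^2\subset\fn(A)$.

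In \S\ref{comp} this is applied to $D_H$. After conjugating $H$ by a unit, the two gradings of $R$ agree modulo $NR$. Taking components of degree zero then gives a homomorphism $kB\to kA/N^2$. It respects the two automorphisms, and it respects the two central polynomials up to a norm.

In \S\ref{log} we pass from units back to group elements by taking the constant term of a logarithmic derivative. This operation does not see the ideal $\fn(A)$.

The resulting maps of abelian groups need not be bijective, but they are bijective on a top layer. In \S\ref{end} a Krull--Schmidt argument shows that this is enough.

\section{Derivations of $S[T;\eta]/\la q(T)\ra$}\label{der}

\begin{proposition}\label{P1}
There is an $\eta$-invariant ideal $N$ of $S$, with $N\subset\fa$ and $N^2\subset\fn(A)$, which has the following property. Every derivation $D$ of $R$ can be written as
$$D=D_0+\ad t+\delta,$$
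where $D_0$ is a derivation of degree zero, $t\in R$, and $\delta(R)\subset NR$.
\end{proposition}

The proof occupies this section.

\subsection{}
Write $G'=\la u_1\ra\times\dots\times\la u_d\ra$, where $u_i$ has order $q_i>1$ and $d\ge2$. Put
$$U_i=u_i-1,\qquad P_i=\prod_{l\ne i}U_l^{q_l-1}.$$
Then $kG'=k[U_1,\dots,U_d]/\la U_1^{q_1},\dots,U_d^{q_d}\ra$, and $S$ is free over $kG'$. The element $P_i$ is the sum of the non-trivial subgroup $\prod_{l\neq i}\la u_l\ra$, and $\widehat{G'}=P_iU_i^{q_i-1}$.

For $p=2$, let $N=P=\sum_iP_iS$. Since $\eta$ inverts $G'$, it fixes each $P_i$. Every product $P_iP_l$ is $0$ or $\widehat{G'}$, and $G'$ contains a Klein four-group. Hence $N^2\subset\fn(A)$, and clearly $N\subset\fa$.

For odd $p$, let
$$P=\fn(G')S,\qquad N=\{s\in S\mid s\fa\subset P\}.$$
Let $s\in N$, and write it in a basis of $S$ over $kG'$. Each coordinate multiplies $I(G')$ into $I(G')^2$, so it is not a unit. Hence $N\subset\fa$, and $N^2\subset N\fa\subset P\subset\fn(A)$.

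In both cases $P\subset N$ are $\eta$-invariant ideals, and $P$ contains all the $P_i$.

\subsection{}
The homogeneous components of a derivation are derivations. So let $\delta$ be a derivation of degree $j\not\equiv0$. We must show that it has values in $NR$ after an inner derivation is subtracted.

For $a\in A$ put $u_a=\eta^j(a)a^{-1}$, and define $c(a)\in S$ by $\delta(a)=c(a)\,a\,x^j$. Applying $\delta$ to $ab=ba$ gives
\begin{equation}\label{cocycle}
c(a)(u_b-1)=c(b)(u_a-1),\qquad a,b\in A.
\end{equation}
Subtracting $\ad(sx^j)$ from $\delta$, where $s\in S$, subtracts $s(u_a-1)$ from $c(a)$.

Choose $a_i\in A$ with $u_{a_i}=u_i$. By (\ref{cocycle}), the vector $(c(a_1),\dots,c(a_d))$ is a $1$-cocycle in the Koszul complex of $U_1,\dots,U_d$ on $S$. Over $kG'$, that complex is the tensor product of the complexes
$$k[U_i]/\la U_i^{q_i}\ra\xrightarrow{\ U_i\ }k[U_i]/\la U_i^{q_i}\ra,$$
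in which $H^0$ is spanned by $U_i^{q_i-1}$ and $H^1$ by the class of $1$. By the K\"unneth formula, its first cohomology is spanned by the vectors having $P_i$ in the $i$-th place and $0$ elsewhere. Since $S$ is free over $kG'$, we may subtract an inner derivation of degree $j$ and assume that
\begin{equation}\label{ci}
c(a_i)\in P_iS,\qquad i=1,\dots,d.
\end{equation}
If $z\in Z(G)$, then (\ref{cocycle}) shows that $c(z)$ is annihilated by every $U_i$. Thus
\begin{equation}\label{cz}
c(z)\in\widehat{G'}S.
\end{equation}
The group $A$ is generated by $Z(G)$ and the $a_i$. Consequently $\delta(S)\subset PR$.

\subsection{}
Write $\delta(x)=ex^{j+1}$ with $e\in S$. It remains to prove that $e\in N$.

Let $p$ be odd. Applying $\delta$ to $xa=\eta(a)x$ gives $e\,(\eta^{j+1}(a)-\eta(a))\in P$ for every $a\in A$. The elements $\eta^{j+1}(a)-\eta(a)$ generate $\fa$, so $e\in N$.

Let $p=2$, so that $j=1$. Take $a=a_i$. The element $z=a\eta(a)=a^2u_i$ is central, and $axa=zx$. Applying $\delta$ to this relation and dividing by $a^2x^2$ gives
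$$eU_i=c(a)+\eta(c(a))u_i+c(z)u_i.$$
By (\ref{ci}), $c(a)=P_is$ for some $s\in S$. Since $s+\eta(s)u_i\in\fa$, the sum of the first two terms on the right lies in $P_i\fa=P_iU_iS$. By (\ref{cz}), so does the third term. Therefore
$$e\in P_iS+U_i^{q_i-1}S,\qquad i=1,\dots,d.$$
A monomial in $U_1,\dots,U_d$ which lies in all these ideals is divisible by some $P_i$ or by every $U_i^{q_i-1}$. In either case it lies in $N$. Hence $e\in N$, and Proposition \ref{P1} is proved.

\section{Comparison of the two presentations}\label{comp}

Every derivation of $R$ preserves $\fc$, and so acts on the commutative algebra $\bar R=k[G/G']$.

\begin{proposition}\label{P2}
The element $y$ can be chosen so that $D_H$ and $D_G$ agree on $\bar R$. For any such $y$, and after enlarging $k$, there is an algebra homomorphism $\psi:kB\to S/N^2$ such that
\begin{enumerate}
\item[(a)] $\psi\circ\eta_H=\eta\circ\psi$;
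\item[(b)] $\psi(y^p)=\Nm(f)\,x^p$ for some unit $f\in S$;
\item[(c)] the elements $\psi(b)-1$, $b\in B$, span $\fm/\fm^2$.
\end{enumerate}
\end{proposition}

\subsection{}\label{top}
We first show that $D_H$ vanishes on $\bar S=S/\fa\subset\bar R$. Consider the $\bar R$-bimodule
$$\fc/\fc^2=\bigoplus_j(\fa/\fa^2)x^j,\qquad \fa/\fa^2\simeq\bar S\otimes_{\Z}G'.$$
It is centralized by $\bar S$. It is centralized by all of $\bar R$ exactly when $\eta$ acts trivially on $G'/G'^p$. So the two cases below occur for $G$ and $H$ simultaneously. The first is close to an argument of \cite{BC}.

Suppose that $\eta$ moves the class of some $u\in G'$ in $G'/G'^p$. Then so does $\eta^j$ for every $j\not\equiv 0$. For $r=\sum r_jx^j$ we have
$$[r,u-1]=\sum_jr_j(\eta^j(u)-u)x^j,$$
and this lies in $\fc^2$ only if $r_j\in\fa$ for all $j\not\equiv0$. Thus $\bar S$ is the centralizer of $\fc/\fc^2$. The same is true of the image of $kB$, on which $D_H$ vanishes.

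Now suppose that $\eta$ acts trivially on $G'/G'^p$. Then $\fc/\fc^2$ is a free $\bar R$-module with basis $U_1,\dots,U_d$, and the commutator induces a map $\bar R\times\bar R\to\fc/\fc^2$. Let $\pi_1,\dots,\pi_d$ be its coordinates. Define $\chi_i:A\to\F_p$ by
$$\eta(a)a^{-1}\equiv\prod_iu_i^{\chi_i(a)}\pmod{G'^p}.$$
Each $\chi_i$ vanishes on $G'$ and on $x^p$. It therefore extends to a homomorphism on $G$ with $\chi_i(x)=0$. Let $\partial_i$ be the derivation $g\mapsto\chi_i(g)g$ of $\bar R$. Evaluating on group elements, one finds
$$\pi_i(r,s)=D_G(r)\partial_i(s)-D_G(s)\partial_i(r).$$
The same computation for $H$, followed by a change of basis in $\fc/\fc^2$, shows that $\pi_i(r,s)=D_H(r)\partial_i'(s)-D_H(s)\partial_i'(r)$ for some derivation $\partial_i'$ of $\bar R$. It follows that
$$D_H(r_1)\pi_i(r_2,r_3)+D_H(r_2)\pi_i(r_3,r_1)+D_H(r_3)\pi_i(r_1,r_2)=0.$$
Choose $a_i\in A$ with $\eta(a_i)a_i^{-1}=u_i$, and substitute $(r_1,r_2,r_3)=(s,x,a_i)$ with $s\in\bar S$. This gives
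$$D_H(s)\,a_i=D_H(a_i)\,\partial_i(s).$$
For $i=1$ and $s=a_2$ we get $D_H(a_2)=0$. Then $i=2$ gives $D_H(s)=0$ for every $s\in\bar S$.

\subsection{}
Write $D_H=D_0+\ad t+\delta$ as in Proposition \ref{P1}. The last two terms vanish on $\bar R$. Hence, on $\bar R$, we have $D_H(x)=hx$ with $h\in\bar S$. By \S\ref{top}, $D_H^p(x)=h^px$, so $h^p=h$. Since $\bar S$ is local and $D_H$ is non-zero on $\bar R$, we get $h\in\F_p^*$. Replacing $y$ by a power, we arrange that $h=1$. This proves the first assertion of Proposition \ref{P2}.

For such a $y$, the derivation $E=D_0-D_G$ has degree zero and takes values in $\fc$. As $\fc\subset J^2$, it is nilpotent.

\subsection{}
Next we remove the inner term. Define a linear operator $L$ on $R$ by $L(r)=D_0(r)+tr$, and enlarge $k$ to contain its eigenvalues. Then
\begin{equation}\label{L}
L(rs)=L(r)s+rE(s),\qquad r\in R,\ s\in S.
\end{equation}
Since $E$ is nilpotent, $(L-\mu)^{p^n}$ is right $S$-linear for every $\mu\in k$ and all large $n$. So the generalized eigenspaces $R_\mu$ of $L$ decompose $R$ as a right $S$-module.

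By (\ref{L}), $L$ acts on $R/R\fm=k[G/A]$, where it satisfies $L(rx)=(L(r)+r)x$. Let $v_0$ be an eigenvector in $k[G/A]$, with eigenvalue $\lambda$. The $p$ vectors $v_0x^j$ have the distinct eigenvalues $\lambda+j$, so they form a basis. Hence $v_0$ is a unit and $R_\lambda/R_\lambda\fm=kv_0$. By Nakayama's lemma $R_\lambda=vS$, where $v$ is a unit of $R$ lifting $v_0$. In particular
$$D_0(v)+tv=vs_0\quad\text{for some }s_0\in S.$$

Replace $H$ by $v^{-1}Hv$. This replaces $D_H$ by
$$D_H+\ad\bigl(v^{-1}D_H(v)\bigr)=D_G+(E+\ad s_0)+\bigl(\delta+\ad(v^{-1}\delta(v))\bigr).$$
After renaming the two brackets, we have
\begin{equation}\label{DH}
D_H=D_G+E+\delta,
\end{equation}
where $E$ has degree zero, $E(R)\subset\fc$ and $\delta(R)\subset NR$.

\subsection{}
We claim that $E$ also takes values in $NR$. Consider the graded ideals
$$I=NR+R\,E(R)\,R,\qquad I_1=NR+I\fc+\fc I+R[I,R]R.$$
They satisfy $I_1\subset I\subset\fc$. The Leibniz rule gives $E(\fc)\subset I_1$. Hence all the terms of (\ref{DH}) act on $R/I_1$, and there $\delta=0$ and $E^2=0$. Since $E$ commutes with $D_G$, we obtain on $R/I_1$
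$$D_G+E=D_H=D_H^p=D_G^p+E^p=D_G.$$
Thus $E(R)\subset I_1$, and so $I=I_1\subset NR+IJ+JI$. As $J$ is nilpotent, $I=NR$.

\subsection{}
We now know that $D_H-D_G$ takes values in $NR$. Consequently,
\begin{equation}\label{eig}
\text{if }D_H(r)=ir\text{ and }r=\textstyle\sum_j r_jx^j,\text{ then }r_j\in N\text{ for all }j\not\equiv i.
\end{equation}
For $r\in kB=\ker D_H$, put $\psi(r)=r_0+N^2$. By (\ref{eig}), $\psi$ is an algebra homomorphism.

Again by (\ref{eig}), $y=fx+\epsilon$, where $f\in S$ and $\epsilon\in NR$ has no component of degree one. The element $f$ is a unit, because $y$ is one. Comparing the components of degree one in $yr=\eta_H(r)y$, modulo $N^2$, gives $f\,\eta(\psi(r))=\psi(\eta_H(r))f$. This is (a).

Expand $y^p=(fx+\epsilon)^p$. A term containing $\epsilon$ exactly once has no component of degree zero. A term containing $\epsilon$ at least twice lies in $N^2R$. What remains is $(fx)^p=\Nm(f)x^p$, and this is (b).

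Finally, let $V$ be the span of the elements $\psi(b)-1$ in $\fm/\fm^2=k\otimes A$. By (a), $V$ is $\eta$-invariant. Modulo $\fa$, the map $\psi$ is the natural map $kB\to\bar R$. Since $D_H$ is diagonalizable, the image of this map is the kernel of $D_H$ on $\bar R$, which is $\bar S$. So $V$ maps onto
$$\fm/(\fm^2+\fa)=(k\otimes A)/(\eta-1)(k\otimes A).$$
As $\eta-1$ is nilpotent, $V=k\otimes A$. This is (c), and Proposition \ref{P2} is proved.

\section{A logarithmic derivative}\label{log}

Let $W$ be the ring of Witt vectors of the finite field $k$. For a finite abelian $p$-group $C$, put $C_W=W\otimes_{\Z}C$, written additively. We construct a homomorphism from the units of $kC$ to $C_W$. Logarithms and logarithmic derivatives are standard tools for the units of $p$-adic group rings; compare \cite{O}. We verify directly the properties that we need.

\subsection{}
Let $d:WC\to WC\otimes_{\Z}C$ be the $W$-linear derivation with $d(c)=c\otimes c$ for $c\in C$. Let $\tau:WC\otimes_{\Z}C\to C_W$ take the coefficient of the identity element in the first factor. Then $\tau\circ d=0$. For a unit $f\in kC$, choose a lift $\tilde f\in WC$, which is again a unit, and put
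$$\rho(f)=\tau(\tilde f^{-1}d\tilde f).$$

\begin{lemma}\label{L1}
The map $\rho:(kC)^*\to C_W$ is a well-defined homomorphism. It commutes with the automorphisms of $C$, sends $c\in C$ to $1\otimes c$, and vanishes on $1+\fn(C)$.
\end{lemma}

\begin{proof}
We first prove that $\tau((1+s)^{-1}ds)=0$ when $s=pg$ or $s=\widehat Ug$, where $g\in WC$ and $U$ is small. It suffices to show that the elements $s^n/n$ lie in $WC$, tend to zero, and satisfy
\begin{equation}\label{pd}
d(s^n/n)=s^{n-1}ds.
\end{equation}
For then $(1+s)^{-1}ds=d\log(1+s)$, and $\tau$ annihilates it. Note that (\ref{pd}) is not automatic, because $d$ takes values in a torsion module.

For $s=pg$ we have $s^n/n=(p^n/n)g^n$, and the assertions are clear. Let $s=\widehat Ug$, put $m=|U|$, and let $n\ge2$. Then
$$s^n/n=(m^{n-1}/n)\,\widehat Ug^n,\qquad m^{n-1}/n\in p\Z_p.$$
We have $p\,d\widehat U=0$, since $U$ has exponent $p$. We also have $\widehat U\,d\widehat U=0$, since the product of all the elements of $U$ is $1$. Hence both sides of (\ref{pd}) equal $m^{n-1}\widehat Ug^{n-1}dg$.

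Two lifts of $f$ differ by a factor $1+pg$, so $\rho$ is well defined. It is clearly a homomorphism, commutes with automorphisms, and has the stated value on $C$. Finally, since $I(C)$ is nilpotent, the group $1+\fn(C)$ is generated by the elements $1+\widehat Ug$.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $C^{p^j}=1$, where $j\ge1$. Let $f_1,\dots,f_n\in1+I(C)$ be such that the $f_i-1$ span $I(C)/I(C)^2$. Then the elements $p^{j-1}\rho(f_i)$ generate the $W$-module $p^{j-1}C_W$.
\end{lemma}

\begin{proof}
Let $\Omega_i=\{c\in C\mid c^{p^i}=1\}$. Raising to the power $p^{j-1}$ identifies $C/\Omega_{j-1}$ with the elementary abelian group $C^{p^{j-1}}$. Let $\chi:C\to\F_p$ be a homomorphism which vanishes on $\Omega_{j-1}$. It extends to linear maps from $C_W$ and from $I(C)/I(C)^2=k\otimes C$ to $k$. We show that
\begin{equation}\label{lin}
\chi(\rho(f))=\chi(f-1)^{p^j},\qquad f\in1+I(C).
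\end{equation}
The lemma follows, since the Frobenius map of $k$ preserves the rank of a matrix.

Let $\partial$ be the derivation $c\mapsto\chi(c)c$ of $kC$, and put $w=f^{-1}\partial f=\sum_c w_cc$. The operator $\partial+w$ is conjugate to $\partial$, so it equals its own $p$-th power. Jacobson's formula $(\partial+w)^p=\partial^p+w^p+\partial^{p-1}(w)$ now yields Cartier's identity
$$w^p=w-\partial^{p-1}(w)=\sum_{\chi(c)=0}w_cc.$$
Put $t_i=\sum_{c\in\Omega_i}w_c$. For $i<j$ we have $\Omega_i\subset\ker\chi$, and summing the coefficients of the last identity over $\Omega_i$ gives $t_{i+1}^p=t_i$. Thus $t_0=t_j^{p^j}$. Here $t_0=\chi(\rho(f))$, while $t_j$ is the augmentation of $w$, which is $\chi(f-1)$. This proves (\ref{lin}).
\end{proof}

\subsection{Example}\label{example}
The factor $p^{j-1}$ in Lemma \ref{L2} cannot be omitted. Let $C=\la u\ra\times\la a\ra$, where $u$ has order $p$ and $a$ has order $p^2$. The elements $a$ and $f=1+(u-1)a$ generate another group basis of $kC$. However, the $u$-component of $\rho(f)$ is the coefficient of the identity in
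$$\frac{ua}{1+(u-1)a}=\sum_{m=0}^{p-1}(-1)^mu(u-1)^ma^{m+1},$$
and this coefficient is zero. So $\rho(a)$ and $\rho(f)$ do not generate $C_W$.

\section{Recovering the group}\label{end}

\subsection{}
By a \emph{pair} we mean a finite module $X$ over $\Z_p[C_p]$ together with a submodule $X^\circ$. Morphisms are module maps which respect the submodules. We write $X/p^j$ for the pair consisting of $X/p^jX$ and the image of $X^\circ$. Pairs form an additive category in which idempotents split and endomorphism rings are finite, so the Krull--Schmidt theorem holds for them.

\begin{lemma}\label{L3}
Let $X$ and $Y$ be pairs. Suppose that for every $j\ge1$ there are morphisms $\alpha:X/p^j\to Y/p^j$ and $\beta:Y/p^j\to X/p^j$ which map $p^{j-1}X/p^jX$ and $p^{j-1}Y/p^jY$ onto each other. Then $X\simeq Y$.
\end{lemma}

\begin{proof}
We show by induction on $j\geq0$ that $X/p^j\simeq Y/p^j$, the case $j=0$ being trivial. Choose $n\ge1$ such that $(\beta\alpha)^n$ and $(\alpha\beta)^n$ are idempotent. Their images and kernels give decompositions
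$$X/p^j=X_1\oplus X_0,\qquad Y/p^j=Y_1\oplus Y_0,$$
and $\alpha$ restricts to an isomorphism $X_1\simeq Y_1$. Since $\beta\alpha$ is bijective on the finite group $p^{j-1}X/p^jX$, we have $p^{j-1}X_0=0$. Likewise $p^{j-1}Y_0=0$. By the induction hypothesis,
$$X_1/p^{j-1}\oplus X_0\simeq X/p^{j-1}\simeq Y/p^{j-1}\simeq Y_1/p^{j-1}\oplus Y_0.$$
Cancelling the first summands gives $X_0\simeq Y_0$.
\end{proof}

\subsection{Proof of Theorem A}
Choose $y$ so that $D_H$ and $D_G$ agree on $\bar R$. Let the generator of $C_p$ act on $A$ by $\eta$ and on $B$ by $\eta_H$. We regard $A$ and $B$ as pairs, with
$$A^\circ=\la x^p\ra\Nm(A),\qquad B^\circ=\la y^p\ra\Nm(B).$$
Tensoring with $W$ gives pairs $A_W$ and $B_W$.

Fix $j\geq1$ and put $C=A/A^{p^j}$. Since $N^2\subset\fn(A)$, the homomorphism $\psi$ of Proposition \ref{P2} induces a homomorphism $kB\to kC/\fn(C)$. By Lemma \ref{L1} we may restrict it to $B$ and compose with $\rho$. Extending $W$-linearly, we obtain a map
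$$\alpha:B_W/p^j\to C_W=A_W/p^j.$$
By Proposition \ref{P2}(a), $\alpha$ is a module map. By (b), it sends $y^p$ to $x^p$ plus a norm, so it is a morphism of pairs. By (c) and Lemma \ref{L2}, it maps $p^{j-1}B_W/p^jB_W$ onto $p^{j-1}A_W/p^jA_W$.

The condition on $x$ and $y$ is symmetric in $G$ and $H$. So, for $k$ large enough, there is also such a morphism in the opposite direction. Lemma \ref{L3} gives $B_W\simeq A_W$. These pairs are direct sums of $[k:\F_p]$ copies of $B$ and of $A$. By the Krull--Schmidt theorem, there is an isomorphism of pairs $\theta:B\to A$.

The map $\theta$ carries $\Nm(B)$ onto $\Nm(A)$, so it induces an isomorphism $B^\circ/\Nm(B)\simeq A^\circ/\Nm(A)$. These cyclic groups are generated by $y^p$ and $x^p$, respectively. After composing $\theta$ with a power map of exponent prime to $p$, we may assume that
$$\theta(y^p)=\Nm(a)x^p=(ax)^p\quad\text{for some }a\in A.$$
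The element $ax$ acts on $A$ by $\eta$. Hence $\theta$ extends to an isomorphism $H\to G$ which sends $y$ to $ax$. \qed

\subsection{Proof of Theorem B and Corollary C}\label{BC}
Let $p$ be odd, and let $G$ have an abelian subgroup of index $p$. By Theorem A we may assume that $G'$ is cyclic. If $G'=1$, then $G$ is determined by $kG$ by Deskins' theorem on abelian groups \cite{De}.

Otherwise $\eta$ acts on $G'$ as the $m$-th power map for some $m\equiv1\pmod p$. Every element of $G'$ has the form $\eta(a)a^{-1}$ and therefore has norm $1$. So $G'$ is annihilated by $1+m+\dots+m^{p-1}$, which is congruent to $p$ modulo $p^2$. Hence $|G'|=p$, and $|G:Z(G)|=p^2$ by \S\ref{pres}. By Drensky's theorem \cite{Dr}, a finite $p$-group whose center has index $p^2$ is determined by its group algebra over any field of characteristic $p$. This proves Theorem B.

A non-abelian group as in Corollary C has an abelian subgroup of index $p$ or a center of index $p^3$ \cite[Theorem 12.11]{I}. In the first case Theorem B applies. In the second case the group is determined by $\F_pG$ by the theorem of Brenner and Garc\'ia-Lucas \cite{BrG}, which covers all $p$-groups of odd order with center of index $p^3$. \qed

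\end{document}
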